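# Moments, exact convergence rates and Cramér type deviations for random determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be an $n\times n$ matrix with i.i.d. real entries of mean zero and variance one. For every real $s>0$ we find an asymptotic equivalent of $\mathbf E|\det A_n|^s$, assuming only a moment of order $\max\{4,s\}$. Under a finite fourth moment we obtain the exact rate in Girko's logarithmic law, with its constant, and a Cramér type expansion for $\log|\det A_n|$. We also give a necessary and sufficient moment condition for the logarithmic law. The proofs use a conjugate multiplicative martingale.

**Keywords:** random determinants, logarithmic law, conjugate measure, Berry–Esseen bounds, Cramér's moderate deviations.

## 1. Introduction

Let $\xi$ be a real random variable with $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$, and let $A_n$ be an $n\times n$ matrix whose entries are independent copies of $\xi$. Set
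$$
L_n=\log|\det A_n|-\tfrac12\log (n-1)!,\qquad \sigma_n^2=\tfrac12\log n,\qquad W_n=L_n/\sigma_n,
$$
with $\log0=-\infty$. Girko's logarithmic law is the assertion that
$$
\Delta_n:=\sup_x|\mathbf P(W_n\le x)-\Phi(x)|\to0,\tag{1.1}
$$
where $\Phi$ is the standard normal distribution function. It goes back to Girko [9, 10], who stated it under a moment of order $4+\delta$. For entries with subexponential tails, Nguyen and Vu [13] gave a complete proof, together with the rate
$$
\Delta_n\le(\log n)^{-1/3+o(1)}.\tag{1.2}
$$
Bao, Pan and Zhou [2] proved (1.1), without a rate, when $\mathbf E\xi^4<\infty$. See [17] for rectangular matrices and [12] for sample correlation matrices with heavy tails.

The moments of the determinant are an older subject. The identity $\mathbf E(\det A_n)^2=n!$ is elementary. Nyquist, Rice and Riordan [14] computed the fourth moment in 1954, and Beck, Lv and Potechin [3] computed the sixth in 2023. Using Grassmann integration, Afanasiev [1] obtained asymptotics for correlation functions of characteristic polynomials. These concern even integer moments, and they differ from the Gaussian asymptotics by a factor depending only on $\mathbf E\xi^4$. All of these methods need the power of the determinant to be a polynomial in the entries. They do not apply to $\mathbf E|\det A_n|$, or to the exponents near zero that govern (1.1).

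For Gaussian entries, $|\det A_n|$ is distributed as a product of independent chi variables. All its moments and its precise deviations are then known; see [15] and [4]. For general entries, and even for random signs, we know of no counterpart of these results and no improvement of (1.2).

This paper settles these questions. We show that
$$
\mathbf E|\det A_n|^s\sim\psi(s)\,((n-1)!)^{s/2}\,n^{s^2/4}
$$
for every $s>0$ such that $\mathbf E|\xi|^{\max\{4,s\}}<\infty$, with an explicit function $\psi$. If $\mathbf E\xi^4<\infty$, then (1.2) can be replaced by
$$
\Delta_n\sim\frac{\mathbf E\xi^4+\gamma+\log(4\pi)-4}{4\sqrt{\pi\log n}},\tag{1.3}
$$
where $\gamma$ is Euler's constant. Moreover, both tails of $W_n$ are equivalent to the normal tail precisely in the range $x=o(\sqrt{\log n})$. Finally, (1.1) holds if and only if $\mathbf E\min\{\xi^4,n\xi^2\}=o(\sqrt{\log n})$.

Our starting point is the method of Fan, Grama, Liu and Shao [5] for self-normalized martingales. They change the measure by a multiplicative martingale chosen so that no exponential moment is needed, and they prove the key estimate under the new measure. We do the same with the rows of $A_n$.

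Section 2 contains the statements. In Section 3 we construct the conjugate measure and prove the auxiliary estimates. The theorems are proved in Section 4.

The letters $c$ and $C$ denote positive constants that may change from line to line. These, and the constants implied by $O(\cdot)$, may depend on the law of $\xi$ and on the parameters $p,T$ below, but never on $n$. We write $\varphi=\Phi'$, and $\|\cdot\|_q$ is the $L^q$ norm.

## 2. Main results

We consider three conditions.

**(A1)** $\mathbf E\xi=0$ and $\mathbf E\xi^2=1$.

**(A2)** $\mathbf E|\xi|^p<\infty$ for a given $p\ge4$.

**(A3)** $\mathbf E\min\{\xi^4,n\xi^2\}=o(\sqrt{\log n})$ as $n\to\infty$.

Under (A2), put $\kappa=\mathbf E\xi^4-3$. Let $G$ be the Barnes function, so that $G(1)=1$ and $G(z+1)=\Gamma(z)G(z)$. For $\operatorname{Re}z>-1$ define
$$
\psi^\circ(z)=\frac{(4\pi)^{z/4}\,2^{-z^2/4}\,G(1/2)}{G\big(\frac{1+z}2\big)\,G\big(1+\frac z2\big)},\qquad
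\psi(z)=\psi^\circ(z)\exp\Big\{\frac{\kappa z(z-2)}8\Big\}.
$$
Both functions are analytic and have no zeros in this half-plane.

Let $V_{n,k}$ be the $k$-dimensional volume of the parallelotope spanned by the first $k$ rows of $A_n$. Let $V^\circ_{n,k}$ be the same quantity for standard normal entries.

**Theorem 2.1.** *Assume (A1) and (A2). Then, uniformly for $0<s\le p$ and $1\le k\le n$,*
$$
\frac{\mathbf EV_{n,k}^s}{\mathbf E(V^\circ_{n,k})^s}=\exp\Big\{\frac{\kappa s(s-2)}8\cdot\frac kn\Big\}+o(1).
$$
*In particular,*
$$
\mathbf E|\det A_n|^s=\psi(s)\,((n-1)!)^{s/2}\,n^{s^2/4}\,(1+o(1)).\tag{2.1}
$$

The moment assumption cannot be reduced. The right side of (2.1) involves $\mathbf E\xi^4$, and the left side is infinite when $\mathbf E|\xi|^s=\infty$. For $s=4$ and $s=6$, the factors $e^{\kappa}$ and $e^{3\kappa}$ agree with [14] and [3]. The case $s=1$ reads as follows.

**Corollary 2.1.** *Assume (A1) and $\mathbf E\xi^4<\infty$. Then*
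$$
\mathbf E|\det A_n|\sim e^{-\kappa/8}\Big(\frac2{\pi n}\Big)^{1/4}\sqrt{n!}.
$$
*For a matrix of independent random signs, $\mathbf E|\det A_n|\sim(2e/(\pi n))^{1/4}\sqrt{n!}$.*

The next theorem gives the error of the normal approximation. The first three derivatives of $\log\psi$ at zero are
$$
b=\frac{1-\gamma-\log(4\pi)-\kappa}4,\qquad v=\frac{1+\gamma}2+\frac{\pi^2}{16}+\frac\kappa4,\qquad \lambda=-\frac{\pi^2}6-\frac{7\zeta(3)}8 .
$$
Since $\kappa\ge-2$ and $\gamma+\log(4\pi)>3.1$, we have $b<0$ for every law of $\xi$.

**Theorem 2.2.** *Assume (A1) and $\mathbf E\xi^4<\infty$.*

**[i]** *Uniformly in $x$,*
$$
\mathbf P(W_n\le x)=\Phi(x)-\frac b{\sigma_n}\varphi(x)+o(\sigma_n^{-1}).
$$
*Consequently (1.3) holds.*

**[ii]** *There are numbers $b_n\to b$ and $v_n\to v$ such that, uniformly in $x$,*
$$
\mathbf P\Big(\frac{L_n-b_n}{\sqrt{\sigma_n^2+v_n}}\le x\Big)=\Phi(x)+\frac{\lambda}{6\sigma_n^3}(1-x^2)\varphi(x)+o(\sigma_n^{-3}).
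$$

Thus the error has exact order $(\log n)^{-1/2}$ with Girko's normalization. After a bounded correction of the mean and the variance it has order $(\log n)^{-3/2}$, with a leading term that does not depend on the law of $\xi$.

The function $\psi$ also describes the relative error in the tails.

**Theorem 2.3.** *Assume (A1) and (A2).*

**[i]** *Uniformly for $0\le x\le p\,\sigma_n$,*
$$
\frac{\mathbf P(W_n\ge x)}{1-\Phi(x)}=\psi(x/\sigma_n)\,(1+o(1)).
$$

**[ii]** *Uniformly for $0\le x\le\sigma_n/12$,*
$$
\frac{\mathbf P(W_n\le-x)}{\Phi(-x)}=\psi(-x/\sigma_n)\,(1+o(1)).
$$

We do not claim that the constant $1/12$ is optimal. Since $\psi(0)=1$ and $\psi'(0)=b\ne0$, the theorem determines the normal range.

**Corollary 2.2.** *Assume (A1) and $\mathbf E\xi^4<\infty$. Each ratio in Theorem 2.3 tends to $1$ uniformly for $0\le x\le x_n$ if and only if $x_n=o(\sqrt{\log n})$.*

Our last result assumes no moment beyond the second.

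**Theorem 2.4.** *Assume (A1). Then the logarithmic law (1.1) holds if and only if (A3) holds.*

For example, suppose that $\mathbf P(|\xi|>x)$ is of order $x^{-4}(\log x)^{-a}$. Then (1.1) holds exactly when $a>1/2$, whereas a finite fourth moment requires $a>1$.

## 3. Preliminary lemmas

As in [9, 13, 2], we write the determinant as a product of distances, and we split each squared distance into a diagonal and an off-diagonal part. To this product we apply the conjugate multiplicative martingale technique of [5], which builds on Grama and Haeusler [11]. In [5] the conditional variance is close to a constant by hypothesis. Here it depends on the diagonals of random projections. The main step, Proposition 3.1, controls these diagonals directly under the conjugate measure.

Throughout this section (A1) holds and $\mathbf E|\xi|^p<\infty$, where **either $p=3$ or $p\ge4$**. The case $p=3$ is needed only for Theorem 2.4. Fix $\varepsilon\in\{0,1\}$ and $T\ge2$, and put
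$$
\mathcal S=\{z\in\mathbb C:-\varepsilon/12\le\operatorname{Re}z\le p\},\qquad \mathcal K=\{z\in\mathcal S:|\operatorname{Im}z|\le T\}.
$$
We always write $z=s+it$ and $w=z/2$.

Let $X_1,\dots,X_n$ be the rows of $A_n$, regarded as vectors. Put $\mathcal F_k=\sigma(X_1,\dots,X_k)$ and $m_k=n-k+1$. Define orthogonal projections by
$$
P_1=I,\qquad P_{k+1}=P_k-u_ku_k^{\top},\qquad u_k=P_kX_k/|P_kX_k|.
$$
If $P_kX_k=0$, take for $u_k$ the first nonzero column of $P_k$, normalized. Then $P_k$ is $\mathcal F_{k-1}$-measurable and has rank $m_k$. Set
$$
Q_k=\frac{|P_kX_k|^2}{m_k},\qquad \beta_k=\frac1{m_k^2}\sum_{i=1}^n(P_k)_{ii}^2,\qquad \tau_k=\tfrac14\beta_k^{1/4}.
$$
Gram–Schmidt orthogonalization gives
$$
V_{n,k}^2=\prod_{j\le k}m_jQ_j,\qquad e^{2L_n}=n\prod_{j\le n}Q_j.\tag{3.1}
$$

For normal entries the variables $m_kQ_k$ are independent and chi-square distributed, and $\mathbf EQ_k^w=\mu_{m_k}(z)$, where
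$$
\mu_m(z)=\Big(\frac2m\Big)^w\frac{\Gamma(m/2+w)}{\Gamma(m/2)}=1+\frac{w(w-1)}m+O(m^{-2}),\qquad z\in\mathcal K.\tag{3.2}
$$
Hence $c\le|\mu_m(z)|\le C$ on $\mathcal K$. Moreover, uniformly on $\mathcal K$,
$$
\prod_{j=m+1}^n\frac{\mu_j(s)}{|\mu_j(z)|}\le C\Big(\frac nm\Big)^{t^2/4},\qquad n^{-w(w-1)}\prod_{j=1}^n\mu_j(z)\to\psi^\circ(z).\tag{3.3}
$$
This Gaussian limit is known [4]. Its existence follows from (3.2). To identify it, separate even and odd $j$ and use
$$
\log\frac{G(N+1+a)}{G(N+1)}=a(N\log N-N)+\frac a2\log 2\pi+\frac{a^2}2\log N+o(1).
$$

For $z\in\mathcal S$ define
$$
f_k(z)=Q_k^{w}\,\mathbf 1_{\{Q_k>\varepsilon\tau_k\}},\qquad
R_k(z)=\frac{\mathbf E[f_k(z)\mid\mathcal F_{k-1}]}{\mu_{m_k}(z)},\qquad
U_k(z)=\prod_{j\le k}\frac{f_j(z)}{\mu_{m_j}(z)},
$$
and let $\mathcal E_\varepsilon=\{Q_k>\varepsilon\tau_k\text{ for all }k\le n\}$. Thus $\mathcal E_0=\{\det A_n\ne0\}$. The choice $\varepsilon=1$ removes very small distances, which allows negative exponents.

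For real $s\in\mathcal S$ we have $R_k(s)>0$, because $\mathbf E[Q_k\mid\mathcal F_{k-1}]=1>\tau_k$. So
$$
Z_k(s)=\prod_{j\le k}\frac{f_j(s)}{\mathbf E[f_j(s)\mid\mathcal F_{j-1}]}
$$
is a nonnegative martingale with mean one. The *conjugate measure* is $d\mathbf P_s=Z_n(s)\,d\mathbf P$, and its expectation is denoted by $\mathbf E_s$. Under $\mathbf P_s$, the conditional law of $X_k$ given $\mathcal F_{k-1}$ is its original law reweighted by $f_k(s)$. Furthermore,
$$
U_k(s)=Z_k(s)\,e^{\Psi_k(s)},\qquad \Psi_k(s)=\sum_{j\le k}\log R_j(s).\tag{3.4}
$$

Lemmas 3.1–3.4 concern a single row. We condition on $\mathcal F_{k-1}$ and drop the index $k$. Thus $P$ is a fixed projection of rank $m$, and $X=(\xi_1,\dots,\xi_n)$. All estimates will be uniform in $n$, $m$ and $P$. Put $a_i=P_{ii}/m$ and $Y_i=\xi_i^2-1$. Then
$$
Q=1+D+N,\qquad D=\sum_ia_iY_i,\qquad N=\frac1m\sum_{i\ne j}P_{ij}\xi_i\xi_j .
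$$
Since $\sum a_i=1$, $0\le a_i\le1/m$ and $\sum_{i,j}P_{ij}^2=m$, we have
$$
\frac1n\le\beta=\sum_ia_i^2\le\frac1m,\qquad \sum_ia_i^{3/2}\le\sqrt\beta,\qquad \mathbf EN^2=\frac2m-2\beta .
$$

For martingale differences $d_i$ and $q\ge2$, the inequalities of Burkholder and Minkowski give
$$
\Big\|\sum_i d_i\Big\|_q^2\le C_q\sum_i\|d_i\|_q^2.\tag{3.5}
$$
Apply (3.5) once to a linear form, and twice to $N=\frac2m\sum_j\xi_j\sum_{i<j}P_{ij}\xi_i$. For $D$ use the von Bahr–Esseen inequality $\mathbf E|D|^{3/2}\le2\sum\mathbf E|a_iY_i|^{3/2}$. We obtain, for every unit vector $u$,
$$
\|\langle u,X\rangle\|_p\le C,\qquad \|N\|_p\le Cm^{-1/2},\qquad \mathbf E|D|^{3/2}\le C\sqrt\beta.\tag{3.6}
$$
Next, choose $M$ with $\mathbf E\min\{\xi^2,M\}\ge7/8$. Hoeffding's inequality for $\sum a_i\min\{\xi_i^2,M\}$ gives
$$
\mathbf P(D\le-1/4)\le e^{-c/\beta}.\tag{3.7}
$$

We shall also use Lindeberg's replacement argument. Put $y=PX/\sqrt m$, so that $Q=|y|^2$. Let $y^\circ$ and $Q^\circ$ be the same quantities for a standard normal row. If $F\in C^3(\mathbb R^n)$ and $\|\nabla^3F(x)\|\le M(1+|x|)^{p-3}$ for all $x$, then
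$$
|\mathbf EF(y)-\mathbf EF(y^\circ)|\le CM\sqrt\beta.\tag{3.8}
$$
To see this, replace the coordinates of $X$ by normal variables one at a time. The $i$th coordinate multiplies a vector of length $\sqrt{a_i}$. The sum of the other terms has bounded $p$th moment by (3.5), since its squared length is an average of $m$ squared linear forms. In Taylor's formula the terms of order at most two have the same expectation before and after the replacement, and the expected remainder is at most $CMa_i^{3/2}$. Summing over $i$ gives (3.8).

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. For $0<\eta\le1$ and $z\in\mathcal S$, the function $F_{\eta,z}(x)=\chi(|x|^2/\eta)|x|^z$ satisfies
$$
\|\nabla^3F_{\eta,z}(x)\|\le C(1+|z|)^3|x|^{s-3}\,\mathbf 1_{\{|x|^2\ge\eta/2\}}.\tag{3.9}
$$

**Lemma 3.1.** *For $\tau\le u\le1/2$,*
$$
\mathbf P(Q\le u)\le Cm^{-5/4}u^{1/12}.\tag{3.10}
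$$
*For $2\tau\le\eta\le1/2$ and $z\in\mathcal S$,*
$$
\mathbf E|f(z)-\chi(Q/\eta)Q^w|\le Cm^{-5/4}\eta^{1/24}.\tag{3.11}
$$

*Proof.* For every $u>0$,
$$
\mathbf P(Q^\circ\le u)\le e\,\mathbf Ee^{-Q^\circ/u}=e\Big(1+\frac2{mu}\Big)^{-m/2}\le e\sqrt u.\tag{3.12}
$$
Applying (3.8) to $F_{2u,0}$, and using $\sqrt\beta=16\tau^2$, we get for $\tau\le u\le 1/2$
$$
\mathbf P(Q\le u)\le\mathbf P(Q^\circ\le2u)+Cu^{-3/2}\sqrt\beta\le C\sqrt u .
$$
On the other hand, (3.6) and (3.7) give
$$
\mathbf P(Q\le1/2)\le e^{-cm}+64\,\mathbf E|N|^3\le Cm^{-3/2}.
$$
The geometric mean of these two bounds, with weights $1/6$ and $5/6$, is (3.10).

The two variables in (3.11) coincide when $Q>\eta$. When $Q\le\eta$, each has modulus at most $\max\{Q,\tau\}^{-1/24}$. Finally,
$$
\mathbf E\big[\max\{Q,\tau\}^{-1/24};Q\le\eta\big]=\eta^{-1/24}\mathbf P(Q\le\eta)+\frac1{24}\int_\tau^\eta u^{-25/24}\,\mathbf P(Q\le u)\,du,
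$$
and (3.11) follows from (3.10). ∎

**Lemma 3.2.** *For all $z\in\mathcal S$, with $C$ independent of $z$ and $T$,*
$$
|\mathbf Ef(z)-\mu_m(z)|\le C(1+|z|)^3\beta^{1/192}.
$$

*Proof.* Take $\eta=\beta^{1/8}/2$. By (3.11), $|\mathbf Ef(z)-\mathbf EF_{\eta,z}(y)|\le C\eta^{1/24}$. By (3.8) and (3.9),
$$
|\mathbf EF_{\eta,z}(y)-\mathbf EF_{\eta,z}(y^\circ)|\le C(1+|z|)^3\eta^{-2}\sqrt\beta\le C(1+|z|)^3\beta^{1/4}.
$$
By (3.12),
$$
|\mathbf EF_{\eta,z}(y^\circ)-\mu_m(z)|\le\mathbf E[(Q^\circ)^{-1/24};Q^\circ\le\eta]\le C\eta^{11/24}.
$$
Adding the three bounds proves the lemma. ∎

The bound in Lemma 3.2 is too large to be summed over the rows. The next lemma extracts the main term. Put
$$
g(u)=\chi(2+2u)(1+u)^w-1-wu,\qquad \Lambda(z)=\mathbf Eg(D)-w(w-1)\beta,
$$
where the first term of $g$ is zero for $u\le-3/4$. Note that $g(0)=g'(0)=0$ and $g''(0)=w(w-1)$.

**Lemma 3.3.** *There is $\alpha\in(0,1/2]$, depending only on $p$, such that on $\mathcal K$*
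$$
R(z)=1+\Lambda(z)+O(m^{-1-\alpha}\beta^\alpha),\qquad |\Lambda(z)|\le C\sqrt\beta.\tag{3.13}
$$
*If $p\ge4$, there is also a deterministic sequence $\omega(m)\to0$, independent of $n$ and $P$, such that on $\mathcal K$*
$$
\Big|\Lambda(z)-\frac{\kappa z(z-2)}8\beta\Big|\le\omega(m)\beta.\tag{3.14}
$$

*Proof.* We first show that, for some $\delta=\delta(p)\in(0,1/4]$,
$$
\mathbf Eg(D+N)=\mathbf Eg(D)+\tfrac12w(w-1)\mathbf EN^2+O(m^{-1-\delta}).\tag{3.15}
$$

*Case 1: $p\in\{3,4\}$.* Here $\operatorname{Re}w\le2$, so $g''$ and $g'''$ are bounded. Therefore
$$
\big|g(D+N)-g(D)-g'(D)N-\tfrac12g''(0)N^2\big|\le CN^2\min\{1,|D|+|N|\}.
$$
By Hölder's inequality and (3.6), the right side has expectation at most
$$
C\|N\|_3^2\,(\mathbf E|D|^{3/2})^{1/3}+C\,\mathbf E|N|^3\le Cm^{-7/6}.
$$
To bound the linear term, take $i\neq j$ and put $D'=D-a_iY_i-a_jY_j$. Since $\xi_i$ and $\xi_j$ are centered,
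$$
\mathbf E[\xi_i\xi_jg'(D)]=\mathbf E\big[\xi_i\xi_j\{g'(D)-g'(D'+a_iY_i)-g'(D'+a_jY_j)+g'(D')\}\big].
$$
The modulus of this expression is at most $\|g'''\|_\infty a_ia_j(\mathbf E|\xi_1Y_1|)^2$. By the Cauchy–Schwarz inequality,
$$
|\mathbf E[g'(D)N]|\le\frac Cm\sum_{i,j}|P_{ij}|a_ia_j\le\frac{C\beta}{\sqrt m}\le Cm^{-3/2}.
$$
This proves (3.15).

*Case 2: $p>4$.* Put $r=\min\{3,p/2\}>2$. For $u\ge-1$,
$$
|g(u)-\tfrac12w(w-1)u^2|\le C(|u|^r+|u|^{p/2}).\tag{3.16}
$$
By (3.5), $\|D\|_{p/2}\le C\sqrt\beta$. Apply (3.16) to $D+N$ and to $D$, and use $\mathbf E[DN]=0$. This gives (3.15) with error $O(m^{-r/2})$.

We now estimate $\Lambda$. If $p=3$, then $|g(u)|\le C|u|^{3/2}$, so $|\Lambda|\le C\sqrt\beta$ by (3.6). If $p\ge4$, then $\mathbf ED^2=(\kappa+2)\beta$, and (3.14) is equivalent to
$$
|\mathbf Eg(D)-\tfrac12w(w-1)\mathbf ED^2|\le\omega(m)\beta .
$$
For $p>4$ this follows from (3.16).

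For $p=4$ the left side is at most $C\,\mathbf E[D^2\min\{1,|D|\}]$. Given $\eta>0$, write $Y_i$ as the sum of a bounded centered function of $\xi_i$ and a centered function of $\xi_i$ with $L^2$ norm at most $\eta$. Let $D=D_1+D_2$ be the corresponding decomposition. Then
$$
\mathbf E[D^2\min\{1,|D|\}]\le8\,\mathbf E|D_1|^3+8\,\mathbf ED_2^2\le(C_\eta m^{-1/2}+8\eta^2)\beta .
$$
As $\eta$ is arbitrary, (3.14) follows. In particular, $|\Lambda|\le C\sqrt\beta$ in all cases.

Finally, (3.11) with $\eta=1/2$ and (3.15) give
$$
\mathbf Ef(z)=1+\frac{w(w-1)}m+\Lambda(z)+O(m^{-1-\delta}).
$$
Dividing by (3.2) and using $|\Lambda|\le Cm^{-1/2}$, we get $|R-1-\Lambda|\le Cm^{-1-\delta}$. By Lemma 3.2 we also have $|R-1-\Lambda|\le C\beta^{1/192}$. A geometric mean of these bounds, with a small weight on the second, yields (3.13). ∎

The following lemma describes how one row changes the projection under the conjugate measure.

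**Lemma 3.4.** *Let $s\in\mathcal S$ be real, and let $u$ be a unit vector in the range of $P$. On $\{Q>0\}$ put $\varrho=\langle u,X\rangle^2/(mQ)\in[0,1]$. Then, for $r=2,3$,*
$$
\frac{\mathbf E[f(s)(1-\varrho)^r]}{\mathbf Ef(s)}\le1-\frac rm+Cm^{-13/12}.
$$

*Proof.* The left side is at most $1$, so we may assume that $m$ is large. Put $\eta=m^{-1/6}$ and
$$
E=\{|Q-1|\le\eta,\ \langle u,X\rangle^2\le m\eta\}.
$$
By (3.6), $\mathbf E|Q-1|^{3/2}\le Cm^{-1/2}$. Hence $\mathbf P(E^c)\le Cm^{-1/4}$, and Hölder's inequality gives
$$
\mathbf E[\langle u,X\rangle^2;E]\ge1-Cm^{-1/12}.
$$
On $E$ we have $f(s)\ge1-C\eta$ and
$$
1-(1-\varrho)^r\ge r\varrho(1-\varrho)\ge(1-C\eta)\frac rm\langle u,X\rangle^2.
$$
Off $E$, the variable $f(s)(1-(1-\varrho)^r)$ is nonnegative. Also, $\mathbf Ef(s)\le1+Cm^{-1/2}$ by (3.2) and (3.13). Therefore
$$
\frac{\mathbf E[f(s)(1-(1-\varrho)^r)]}{\mathbf Ef(s)}\ge\frac rm\,(1-Cm^{-1/12}),
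$$
which is the claim. ∎

We return to the whole matrix and set $B_n=\sum_{k=1}^n\beta_k$.

**Proposition 3.1.** *The following bounds hold uniformly in $n$ and in real $s\in\mathcal S$.*

**[i]** *$\mathbf E_s(n\beta_k-1)^2\le Cm_k^{-1/12}$ for $1\le k\le n$. In particular, $\mathbf E_s\beta_k^2\le Cn^{-2}$.*

**[ii]** *For every $K>0$ there is $C_K$ such that $\mathbf E_se^{KB_n}\le C_K$.*

*Proof.* Write $P=P_k$ and $m=m_k$. Under $\mathbf P_s$ we have $Q_k>0$ almost surely, so
$$
(P_{k+1})_{ii}=P_{ii}(1-\varrho_i),\qquad \sum_iP_{ii}\varrho_i=1.
$$
Here $\varrho_i$ is the variable of Lemma 3.4 for the unit vector $Pe_i/\sqrt{P_{ii}}$, and $\varrho_i=0$ if $P_{ii}=0$. Thus, for $r=2,3$,
$$
\mathbf E_s[(P_{k+1})_{ii}^r\mid\mathcal F_{k-1}]\le P_{ii}^r\Big(1-\frac rm+Cm^{-13/12}\Big).\tag{3.17}
$$

[i] For $m\ge2$, the last factor in (3.17) is at most $(1-1/m)^r(1+Cm^{-13/12})$. Iterating with $r=3$, we obtain
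$$
\mathbf E_s(P_k)_{ii}^3\le(m/n)^3(1+Cm^{-1/12}).
$$
By the Cauchy–Schwarz inequality, $\beta_k^2\le m^{-3}\sum_i(P_k)_{ii}^3$. Hence $\mathbf E_s(n\beta_k)^2\le1+Cm^{-1/12}$. Since $n\beta_k\ge1$, we have $(n\beta_k-1)^2\le(n\beta_k)^2-1$, and [i] follows.

[ii] Put $S_k=\sum_i(P_k)_{ii}^2=m_k^2\beta_k$. Then
$$
0\le S_k-S_{k+1}\le2\sum_iP_{ii}^2\varrho_i\le2 .
$$
For $m\ge2$, the increment $\delta_k=S_{k+1}/m_{k+1}-S_k/m_k$ therefore satisfies $-4/m\le\delta_k\le2\beta_k$. Consequently $|\delta_k|\le4/m$ and $|\delta_k|\le4\beta_k-\delta_k$.

By (3.17) with $r=2$, for large $m$,
$$
\mathbf E_s[\delta_k\mid\mathcal F_{k-1}]\le\frac m{m-1}\beta_k\,(-1+Cm^{-1/12})\le-\tfrac34\beta_k .
$$
If $m\ge4K$, then $e^{K\delta_k}\le1+K\delta_k+(4K^2/m)(4\beta_k-\delta_k)$. So there is $m_*=m_*(K)\ge2$ such that
$$
\mathbf E_s[e^{K\delta_k}\mid\mathcal F_{k-1}]\le1-K\beta_k/2\le e^{-K\beta_k/2}\qquad\text{whenever }m_k\ge m_*.
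$$
As long as $m_k\ge m_*$, the process
$$
\exp\Big\{K\frac{S_{k+1}}{m_{k+1}}+\frac K2\sum_{j\le k}\beta_j\Big\}
$$
is thus a $\mathbf P_s$-supermartingale. Its initial value is $e^K$. The remaining terms of $B_n$ add up to at most $m_*$. Hence $\mathbf E_se^{KB_n/2}\le e^{K+Km_*/2}$, and $K$ is arbitrary. ∎

As a first consequence, the truncation has small probability. For $\varepsilon=1$ we have
$$
\mathbf 1_{\{Q_j>\tau_j,\ j\le k\}}=U_k(0)\le Z_k(0).\tag{3.18}
$$
Decompose $\mathcal E_1^c$ according to the first $k$ with $Q_k\le\tau_k$. Then (3.10) and Proposition 3.1[i] give
$$
\mathbf P(\mathcal E_1^c)\le C\sum_km_k^{-5/4}\,\mathbf E_0\beta_k^{1/48}\le Cn^{-1/48}.\tag{3.19}
$$

We can now evaluate the Laplace transform of $L_n$. Define $\psi_n(z)=e^{-\sigma_n^2z^2/2}\,\mathbf E[e^{zL_n};\mathcal E_\varepsilon]$. By (3.1) and (3.3), uniformly on $\mathcal K$,
$$
\psi_n(z)=\psi^\circ(z)(1+o(1))\,\mathbf EU_n(z).\tag{3.20}
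$$

**Proposition 3.2.** *Let $p\ge4$ and $t_0=\sqrt{2\alpha}$.*

**[i]** *Uniformly for $z\in\mathcal S$ with $|t|\le t_0$, and for $k\le n$,*
$$
\mathbf EU_k(z)=\exp\Big\{\frac{\kappa z(z-2)}8\cdot\frac kn\Big\}+o(1),\qquad \psi_n(z)=\psi(z)+o(1).
$$

**[ii]** *For $z\in\mathcal K$ with $|t|\ge t_0$, we have $e^{-\sigma_n^2t^2/2}|\psi_n(z)|\le Cn^{-\alpha/2}$.*

*Proof.* Put $\rho=\exp\{\kappa z(z-2)/(8n)\}$ and $m=m_k$. By Lemma 3.3,
$$
|R_k(z)-\rho|\le C|\beta_k-1/n|+\omega(m)\beta_k+Cn^{-2}+Cm^{-1-\alpha}\beta_k^\alpha .
$$
Proposition 3.1[i] then gives
$$
(\mathbf E_s|R_k(z)-\rho|^2)^{1/2}\le C\Big(\frac{\omega_1(m)}n+\frac1{m^{1+\alpha}n^\alpha}\Big),\qquad \omega_1(m)=\omega(m)+m^{-1/24}.
$$
Lemma 3.3 also shows that $\Psi_k(s)\le\sum_{j\le k}(R_j(s)-1)\le CB_n+C$. So $\mathbf E_se^{2\Psi_k(s)}\le C$ by Proposition 3.1[ii].

Conditioning on $\mathcal F_{k-1}$ and using (3.3) and (3.4), we get
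$$
\begin{aligned}
|\mathbf EU_k(z)-\rho\,\mathbf EU_{k-1}(z)|&=\big|\mathbf E[U_{k-1}(z)(R_k(z)-\rho)]\big|\\
&\le C(n/m)^{t^2/4}\,\mathbf E_s\big[e^{\Psi_{k-1}(s)}|R_k(z)-\rho|\big].
\end{aligned}
$$
Apply the Cauchy–Schwarz inequality and sum over the rows. Since $|\rho|^j\le C$ for $j\le n$, we obtain
$$
|\mathbf EU_k(z)-\rho^k|\le C\sum_{m=1}^n\Big(\frac nm\Big)^{t^2/4}\Big(\frac{\omega_1(m)}n+\frac1{m^{1+\alpha}n^\alpha}\Big).\tag{3.21}
$$

If $|t|\le t_0$, the right side is at most
$$
\frac Cn\sum_{m=1}^n(n/m)^{1/4}\omega_1(m)+Cn^{-\alpha/2},
$$
which tends to zero because $\omega_1(m)\to0$. With (3.20), this proves [i].

If $|t|\ge t_0$, multiply (3.21) by $n^{-t^2/4}=e^{-\sigma_n^2t^2/2}$ and use $m^{-t^2/4}\le m^{-\alpha/2}$. This proves [ii]. ∎

## 4. Proof of the main results

We write $\sigma=\sigma_n$. The passage from Proposition 3.2 to Theorems 2.2 and 2.3 follows the usual scheme of mod-Gaussian convergence [8]. We give the details because the limit is available only near the real axis.

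### 4.1. Proof of Theorem 2.1

Take $\varepsilon=0$. By (3.1), $\mathbf EU_k(s)=\mathbf EV_{n,k}^s/\mathbf E(V^\circ_{n,k})^s$ for $s>0$. Both assertions are now contained in Proposition 3.2[i]. Corollary 2.1 follows from $\psi^\circ(1)=(2/\pi)^{1/4}$. ∎

### 4.2. Proof of Theorem 2.2

Take $\varepsilon=1$ and $p=4$. By (3.19), we may replace the law of $L_n$ by its conditional law given $\mathcal E_1$. The characteristic function of this law is
$$
\phi_n(t)=e^{-\sigma^2t^2/2}\,\psi_n(it)/\psi_n(0).
$$

Put $t_1=\frac12\min\{t_0,1/12\}$. In the disc $|z|<2t_1$ the functions $\psi_n$ are analytic, and they converge uniformly to $\psi$, which is bounded away from zero there. Let $b_n,v_n,\lambda_n$ be the first three derivatives of $\log\psi_n$ at zero, and put $\tilde\sigma^2=\sigma^2+v_n$. Cauchy's estimates show that $(b_n,v_n,\lambda_n)\to(b,v,\lambda)$ and
$$
e^{-ib_nt}\phi_n(t)=e^{-\tilde\sigma^2t^2/2}\big(1+\tfrac16\lambda_n(it)^3+O(t^4)\big),\qquad |t|\le t_1.\tag{4.1}
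$$

For larger $t$ we use only the last $\ell=\lfloor n^{1/400}\rfloor$ rows. Put $I_k=\mathbf E\prod_{j\le k}f_j(it)$. By Lemma 3.2, (3.18) and Proposition 3.1[i],
$$
|I_k|\le|\mu_{m_k}(it)|\,|I_{k-1}|+C(1+|t|)^3n^{-1/192}.
$$
The function $|\mu_m(it)|$ is at most $1$, and it decreases in $|t|$ by the product formula for $\Gamma$. Iterating over the last $\ell$ rows and using (3.2) at $it_1$, we get
$$
|I_n|\le C\ell^{-t_1^2/4}+C\ell(1+|t|)^3n^{-1/192},\qquad |t|\ge t_1.
$$
Since $|\phi_n(t)|=|I_n|/\mathbf P(\mathcal E_1)$, it follows that
$$
|\phi_n(t)|\le Cn^{-c},\qquad t_1\le|t|\le\sigma^3.\tag{4.2}
$$

Let $F_n$ be the conditional distribution function of $L_n-b_n$, and define $H_n$ by
$$
H_n(\tilde\sigma x)=\Phi(x)+\frac{\lambda_n}{6\tilde\sigma^3}(1-x^2)\varphi(x).
$$
The Fourier–Stieltjes transform of $H_n$ is $\hat H_n(t)=e^{-\tilde\sigma^2t^2/2}(1+\lambda_n(it)^3/6)$, and $|H_n'|\le C/\sigma$. Esseen's smoothing inequality [7, XVI.3] states that
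$$
\sup|F_n-H_n|\le\frac1\pi\int_{-\sigma^3}^{\sigma^3}\frac{|e^{-ib_nt}\phi_n(t)-\hat H_n(t)|}{|t|}\,dt+\frac{24\sup|H_n'|}{\pi\sigma^3}.
$$
By (4.1) and (4.2), the right side is $O(\sigma^{-4})$. This proves [ii].

Since $\tilde\sigma/\sigma=1+O(\sigma^{-2})$, part [ii] gives
$$
\mathbf P(W_n\le x)=\Phi(x-b_n/\sigma)+O(\sigma^{-2})
$$
uniformly in $x$, and [i] follows. In particular $\Delta_n\sim|b|/(\sigma\sqrt{2\pi})$, which is (1.3). ∎

### 4.3. Proof of Theorem 2.3

For $0\le x\le1$ both assertions follow from Theorem 2.2, so we assume $x\ge1$.

For real $s\in\mathcal S$, let $\nu_s$ be the law of $L_n-s\sigma^2$ under the probability measure proportional to $e^{sL_n}\mathbf 1_{\mathcal E_\varepsilon}\,d\mathbf P$. Let $\nu$ be the centered normal law with variance $\sigma^2$. Their characteristic functions are related by
$$
\hat\nu_s(t)=\hat\nu(t)\,\psi_n(s+it)/\psi_n(s).
$$
By Proposition 3.2, for each fixed $T$,
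$$
\sup_s\int_{-T}^T|\hat\nu_s(t)-\hat\nu(t)|\,dt=o(1/\sigma).\tag{4.3}
$$

Fix $h>0$. Selberg's construction [16] provides continuous integrable functions $F_-\le\mathbf 1_{[0,h)}\le F_+$ whose Fourier transforms vanish outside $[-T,T]$ and which satisfy $\int(F_+-F_-)=4\pi/T$. By Fourier inversion and (4.3), the integrals of any translate of $F_\pm$ against $\nu_s$ and $\nu$ differ by $o(1/\sigma)$, uniformly in $s$ and in the translation. The density of $\nu$ is at most $1/\sigma$. Letting $n\to\infty$ and then $T\to\infty$, we obtain
$$
\sup_{s,y}\big|\nu_s([y,y+h))-\nu([y,y+h))\big|=o(1/\sigma).\tag{4.4}
$$

To prove [i], take $\varepsilon=0$ and $s=x/\sigma\in(0,p]$. Then
$$
\mathbf P(W_n\ge x)=\psi_n(s)\,e^{-x^2/2}\int_{[0,\infty)}e^{-sy}\,\nu_s(dy),
$$
while
$$
\int_{[0,\infty)}e^{-sy}\,\nu(dy)=e^{x^2/2}(1-\Phi(x))\ge c/x .
$$
On each interval $[jh,(j+1)h)$ replace $e^{-sy}$ by $e^{-sjh}$. This multiplies each of the two integrals by a factor in $[1,e^{ph}]$. By (4.4), the two resulting sums differ by at most
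$$
o(1/\sigma)\,(1-e^{-sh})^{-1}=o(1/x).
$$
Letting $n\to\infty$ and then $h\to0$, we see that the ratio of the two integrals tends to $1$ uniformly in $x$. Since $\psi_n(s)=\psi(s)+o(1)$, this proves [i].

To prove [ii], take $\varepsilon=1$ and $s=-x/\sigma\in[-1/12,0)$. The same argument on the negative half-line gives
$$
\mathbf P(W_n\le-x,\ \mathcal E_1)=\psi(s)\,\Phi(-x)\,(1+o(1)).
$$
For $x\le\sigma/12$ we have $\Phi(-x)\ge cn^{-1/576}/\sigma$. By (3.19), the contribution of $\mathcal E_1^c$ is negligible. ∎

### 4.4. Proof of Theorem 2.4

Put $Y=\xi^2-1$ and $h_n=\mathbf E\min\{Y^2,n|Y|\}$. Condition (A3) is equivalent to $h_n=o(\sigma)$.

*Step 1: the diagonal part.* Only (A1) is used in this step. On $[-1,\infty)$, the function $H(u)=e^{-u}-1+u$ lies between two constant multiples of $\min\{u^2,|u|\}$. For weights $a_i\ge0$ with sum $1$, put $D=\sum a_iY_i$, $\beta=\sum a_i^2$ and
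$$
J=\mathbf EH(D)=\prod_{i=1}^n\mathbf Ee^{-a_iY}-1=\prod_{i=1}^n\big(1+\mathbf EH(a_iY)\big)-1 .
$$
We claim that
$$
ch_n/n\le J\le Ch_n\beta.\tag{4.5}
$$
The function $a\mapsto\log\mathbf Ee^{-aY}$ is convex, so
$$
J\ge(\mathbf Ee^{-Y/n})^n-1\ge n\,\mathbf EH(Y/n)\ge ch_n/n.
$$
For the upper bound, note that $\sum_i\mathbf EH(a_iY)\le C\,\mathbf E|Y|\le C$. Hence $J\le C\sum_i\mathbf EH(a_iY)$. Moreover, $\mathbf EH(aY)\le Ch_n\max\{a^2,a/n\}$. Since $\beta\ge1/n$, (4.5) follows.

*Step 2: each of (A3) and (1.1) implies $\mathbf E|\xi|^3<\infty$.* As $\mathbf P(|Y|>n)\le h_n/n^2$, it is enough to show that $h_n=O(\log n)$. This is clear under (A3).

Assume (1.1). Normalize the rows by $\tilde X_k=X_k/|X_k|$, with $0/0=0$, and let $\tilde A_n$ be the matrix with these rows. Expanding the determinant and using the arithmetic–geometric mean inequality, we get
$$
\mathbf E(\det\tilde A_n)^2=n!\,\det\mathbf E[\tilde X_1\tilde X_1^\top]\le n!\,n^{-n}.
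$$
Also, $\sqrt{1+u}\le1+u/2-cH(u)$ for $u\ge-1$. So (4.5) with $a_i=1/n$ gives
$$
\mathbf E\prod_{k=1}^n\frac{|X_k|}{\sqrt n}\le e^{-ch_n}.
$$
By two applications of Markov's inequality, $L_n\le\frac12\log n-ch_n+C$ with probability at least $3/4$. But (1.1) implies $\mathbf P(L_n\ge0)\to1/2$. Hence $h_n=O(\log n)$.

*Step 3: expansion at small exponents.* We may now use Section 3 with $p=3$ and $\varepsilon=1$. Fix a real $\theta$ and put $s=\theta/\sigma$, with $n$ so large that $|s|\le1/12$. For $u\ge-1/2$,
$$
g(u)=w(w-1)\int_0^u(u-y)(1+y)^{w-2}\,dy .
$$
The integral lies between $cH(u)$ and $CH(u)$, uniformly for $|w|\le1/24$. On $[-1,-1/2]$ both $g$ and $H$ are bounded, and $\mathbf P(D<-1/2)\le C\beta^2$ by (3.7). Thus (3.13) becomes
$$
R_k(s)=1-s\,\vartheta_kJ_k+O\big(|s|\beta_k+m_k^{-1-\alpha}\beta_k^\alpha\big),\qquad c\le\vartheta_k\le C,\tag{4.6}
$$
where $J_k$ is the quantity $J$ for the weights $(P_k)_{ii}/m_k$.

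We shall use the following consequence of Proposition 3.1. For any numbers $\eta_n\to0$ with $\eta_n\ge0$,
$$
\mathbf E_s\exp\Big\{\eta_nB_n+C\sum_km_k^{-1-\alpha}\beta_k^\alpha\Big\}\to1.\tag{4.7}
$$
Indeed, the exponent is nonnegative, and its mean is $O(\eta_n+n^{-\alpha})$ by part [i]. The exponential is bounded in $L^2(\mathbf P_s)$ by part [ii].

Finally, (3.4) and (3.20) give
$$
\mathbf E[e^{\theta W_n};\mathcal E_1]=e^{\theta^2/2}(1+o(1))\,\mathbf E_s\prod_{k=1}^nR_k(s).\tag{4.8}
$$

*Step 4: sufficiency.* Assume (A3), so that $|s|(1+h_n)\to0$. By (4.5) and (4.6),
$$
\Big|\prod_kR_k(s)-1\Big|\le\exp\Big\{C|s|(1+h_n)B_n+C\sum_km_k^{-1-\alpha}\beta_k^\alpha\Big\}-1.
$$
It follows from (4.7) and (4.8) that $\mathbf E[e^{\theta W_n};\mathcal E_1]\to e^{\theta^2/2}$ for every real $\theta$. Since $\mathbf P(\mathcal E_1)\to1$, this implies (1.1).

*Step 5: necessity.* Assume (1.1), and take $\theta=1$. By (4.6) and the lower bound in (4.5),
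$$
\prod_kR_k(s)\le\exp\Big\{-\frac{ch_n}\sigma+\frac{CB_n}\sigma+C\sum_km_k^{-1-\alpha}\beta_k^\alpha\Big\}.
$$
So (4.7) and (4.8) give
$$
\mathbf E[e^{W_n};\mathcal E_1]\le e^{1/2-ch_n/\sigma}(1+o(1)).
$$
On the other hand, (1.1), (3.19) and Fatou's lemma give $\liminf\mathbf E[e^{W_n};\mathcal E_1]\ge e^{1/2}$. Therefore $h_n/\sigma\to0$, which is (A3). ∎
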